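\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Evol}{\operatorname{Evol}}
\newcommand{\ev}{\operatorname{evol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lie}{\mathbf L}
\newcommand{\eps}{\varepsilon}

\title{Lie's third theorem for elastic groups and Q-groups}
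\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every real Banach-Lie algebra is the Lie algebra of an elastic diffeological group, with no condition on its center or its periods. More generally, a Fr\'echet-Lie algebra is the Lie algebra of an elastic group with a smooth exponential function if and only if its adjoint representation can be smoothly exponentiated. We also solve the integration problem for Q-groups: a Banach-Lie algebra is the Lie algebra of a Q-group if and only if its period group contains no nonconstant smooth curve. This holds whenever the density character is less than the continuum, and it can fail at the continuum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lie's third theorem fails in infinite dimensions. A Banach-Lie algebra comes from a Banach-Lie group exactly when a certain subgroup of its center, the period group, is discrete \cite{EK64}; see also \cite{DL66} and \cite{Ne06}. This has prompted a search for larger categories of groups in which the theorem is restored. Plaisant \cite{Pl80} treated separable Banach-Lie algebras by means of Q-groups, the group objects among the Q-manifolds of Barre \cite{Ba73}. Wockel \cite{Wo11} used \'etale Lie 2-groups for locally exponential Lie algebras. Belti\c t\u a and Pelletier supplied the Lie functor missing from Plaisant's work, and proved that every real Banach-Lie algebra is the Lie algebra of an H-group \cite[Th.~4.7]{BP23}. They pointed out that Q-groups were not known to suffice in the nonseparable case \cite[Ex.~4.9]{BP23}.

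The last two theorems avoid any hypothesis on periods by attaching extra data to the group, namely arrows or a pseudogroup. For instance, a single point is an H-manifold with a one-dimensional tangent space \cite[Ex.~2.23]{BP23}. Thus the tangent spaces of an H-manifold cannot be recovered from the smooth maps into it. By contrast, the Lie algebra of a Q-group, or of an elastic diffeological group in the sense of Blohmann \cite{Bl24}, is determined by the multiplication and the smooth maps. The best integration theorem for elastic groups known to us is due to Miyamoto \cite[Th.~III]{Mi25}. It applies to a topologically split central extension of the Lie algebra of a simply connected convenient Lie group, provided that the period group is diffeologically discrete.

In this paper we remove these restrictions. Every real Banach-Lie algebra is, functorially, the Lie algebra of an elastic group (Corollary~\ref{Banach}). In fact the only obstruction lies in the adjoint representation. A Fr\'echet-Lie algebra $\g$ is the Lie algebra of an elastic group with a smooth exponential function if and only if the automorphisms $e^{\ad x}$ exist and depend smoothly on $x\in\g$. A time-dependent version of this equivalence holds for all convenient Lie algebras (Theorem~\ref{LieIII}). Both are deduced from a necessary and sufficient condition for integrability to an arbitrary elastic group (Theorem~\ref{criterion}).

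The period group turns out to govern a different matter, the uniqueness of a curve with prescribed velocity. Uniqueness can be achieved if and only if the period group contains no nonconstant smooth curve (Theorem~\ref{regular}). For a Banach-Lie algebra this is also the exact condition for integrability to a Q-group (Theorem~\ref{Qgroup}). It follows that ``H-group'' can be replaced by ``Q-group'' in \cite[Th.~4.7]{BP23} when the density character is less than $2^{\aleph_0}$, and that this bound is optimal (Theorem~\ref{threshold}).

As in \cite{Sw71}, \cite{DK00}, \cite{CF03} and \cite{BP23}, we start from a group of paths. Leslie \cite{Le03} used such groups in diffeology, with another notion of tangent space. The usual next step is to divide by the null-homotopic paths, which can destroy tangent vectors. We keep all the paths instead, and admit certain merely continuous plots along the homotopy classes. The tangent vectors along these classes then vanish, while the transverse ones survive. This was suggested by the fact that continuous diffeologies have zero internal tangent spaces \cite{CW16}.

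The paper is organized as follows. Section~\ref{S2} characterizes elastic groups by their Maurer-Cartan forms. Section~\ref{S3} contains the construction, and Section~\ref{S4} derives Lie's third theorem from it. Section~\ref{S5} treats regular groups, Lie's second theorem, and Q-groups. Section~\ref{S6} shows that the hypotheses of these results cannot be omitted.

\subsection*{General notation}
We use \cite{IZ13} for diffeology and \cite{KM97} for convenient calculus. A \emph{domain} is an open subset of some $\R^n$. Throughout, $\g$ is a \emph{convenient Lie algebra}: a real Mackey-complete Hausdorff locally convex space with a bounded Lie bracket. Its plots are the smooth maps from domains. The group $\Aut\g$ consists of the bounded automorphisms with bounded inverses. A map $A$ into $\Aut\g$ is \emph{smooth} if both maps $(u,y)\mapsto A(u)^{\pm1}y$ are smooth.

For $u\in\R^n$ we put $\sigma(u):=(u_iu_j)_{i,j}\in\R^{n\times n}$. By Taylor's formula, a smooth map with vanishing 1-jet at $0\in\R^n$ has the form $\sum u_iu_jf_{ij}(u)$ near $0$, with $f_{ij}$ smooth, and the same holds with parameters. We fix a smooth function $\rho\colon\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and define
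\begin{equation}\label{psi}
\psi(u,w):=\rho\bigl(|u|^{-4}\langle w,\sigma(u)\rangle\bigr)\,u\quad(u\ne0),\qquad \psi(0,w):=0,
\end{equation}
for $w\in\R^{n\times n}$. Then $|\psi(u,w)|\le|u|$, $\psi(u,0)=0$ and $\psi(u,\sigma(u))=u$. The map $\psi$ is continuous, and it is smooth where $u\neq0$.

\section{Elastic groups and Maurer-Cartan forms}\label{S2}

In this section we introduce the data that a group with Lie algebra $\g$ induces on its plots. We then reduce the axioms of elasticity to two conditions on the Maurer-Cartan form (Proposition~\ref{framed}).

\subsection{Adjoint pairs}

\begin{definition}
An \emph{adjoint pair}, or simply a \emph{pair}, on a domain $U$ is $m=(A,\theta)$, where $A\colon U\to\Aut\g$ is smooth, $\theta\in\Omega^1(U,\g)$, and
\begin{equation}\label{pair}
d\theta+\tfrac12[\theta,\theta]=0,\qquad d(A^{-1}y)=-[\theta,A^{-1}y]\quad(y\in\g).
\end{equation}
The second equation is equivalent to $dA=A\ad\theta$. The pairs on $U$ form a group $\cM(U)$ with unit $1=(\id,0)$ and operations
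\[
(A,\theta)(B,\eta)=(AB,B^{-1}\theta+\eta),\qquad (A,\theta)^{-1}=(A^{-1},-A\theta).
\]
Pull-back by a smooth map is a homomorphism. A pair is \emph{trivial along} a submanifold if its pull-back to that submanifold is $1$.
\end{definition}

\begin{lemma}\label{ext}
Let $\xi\colon U\times\R\to\g$ be smooth. There is at most one pair $\langle\xi\rangle$ on $U\times\R$ which is trivial along $U\times\{0\}$ and whose form has $dt$-component $\xi$. It exists if and only if there is a smooth map $A\colon U\times\R\to\Aut\g$ with $A(u,0)=\id$ and $\partial_tA=A\ad\xi$.
\end{lemma}

\begin{proof}
The first component of $\langle\xi\rangle$ is such a map. Suppose conversely that $A$ is given, and put $D:=\partial_t+\ad\xi$. For smooth $Y\colon U\times\R\to\g$ we have
\begin{equation}\label{unique}
\partial_t(AY)=A\,DY,
\end{equation}
so $Y$ is determined by $DY$ and $Y|_{t=0}$. Any pair $(B,\xi\,dt+\sum\beta_i\,du_i)$ satisfies $D(B^{-1}y)=0$ and $D\beta_i=\partial_i\xi$. This proves uniqueness.

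For existence, put $\beta_i:=A^{-1}\int_0^tA\,\partial_i\xi\,dr$. Then $D\beta_i=\partial_i\xi$, hence $D_i:=\partial_i+\ad\beta_i$ commutes with $D$. It follows that $D(D_iA^{-1}y)=0$. For $F_{ij}:=D_i\beta_j-\partial_j\beta_i$ it also follows that
\[
DF_{ij}=D_i\partial_j\xi-\partial_j\partial_i\xi+[\partial_j\xi,\beta_i]=0.
\]
Both $D_iA^{-1}y$ and $F_{ij}$ vanish at $t=0$, so they vanish everywhere. These are the remaining components of \eqref{pair}.
\end{proof}

\begin{definition}\label{ample}
A \emph{system} for $\g$ is a family $\cS$ of subgroups $\cS(U)\subseteq\cM(U)$ which is stable under pull-backs and contains every pair that locally belongs to it. It is \emph{ample} if the following conditions hold.
\begin{enumerate}[(S1)]
\item For every plot $x\colon U\to\g$ and $u_0\in U$, there is a pair $(A,\theta)$ in $\cS$, defined near $(u_0,0)\in U\times\R$ and trivial along $s=0$, with $\theta_{(u,0)}(\partial_s)=x(u)$.
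\item Let $m=(A,\theta)$ in $\cS$ be defined near $0\in\R^n$, with $A(0)=\id$ and $\theta_0=0$. Then there is a pair in $\cS$, defined near $0\in\R^n\times\R^{n\times n}$ and trivial along $w=0$, whose pull-back by $u\mapsto(u,\sigma(u))$ equals $m$ near $0$.
\end{enumerate}
\end{definition}

Condition (S2) is a multiplicative version of Taylor's formula.

\subsection{Elastic groups}
We recall some notions from \cite{Bl24} and \cite[\S2]{Mi25}. For a diffeological space $X$, let $L_kX$ be the quotient of the disjoint union of the spaces $U\times(\R^n)^k$, over all plots $p\colon U\to X$ with $U\subseteq\R^n$, by the equivalence relation generated by
\begin{equation}\label{rel}
(p\circ f;u,v_1,\dots,v_k)\sim(p;f(u),df_uv_1,\dots,df_uv_k)\qquad(f\text{ smooth}).
\end{equation}
The tangent bundle is $TX:=L_1X$, and $T_kX$ is its $k$-fold fiber product over $X$. The functor $T$ preserves finite products. The space $X$ is \emph{elastic} if:
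\begin{enumerate}[(E1)]
\item the natural maps $L_kX\to T_kX$ are diffeomorphisms;
\item there is a smooth map $\tau\colon T^2X\to T^2X$ which sends $T^2p(u,v_0,v_1,v_{01})$ to $T^2p(u,v_1,v_0,v_{01})$ for every plot $p$;
\item the map $\lambda\colon TX\to T^2X$, $Tp(u,v)\mapsto T^2p(u,0,0,v)$, is an induction;
\item the natural maps $TT_kX\to(T^2X)^k$ are injective;
\item all the spaces $T_{k_1}\cdots T_{k_n}X$ satisfy (E1)--(E4).
\end{enumerate}
The tangent spaces are then vector spaces, with operations induced from the plots. The bracket of vector fields $v,w$ is determined by requiring that $Tw\circ v-\tau\circ Tv\circ w$ be the velocity of $t\mapsto w+t[v,w]$ at $t=0$. For an elastic diffeological group $G$, the left-invariant vector fields make $\Lie(G):=T_eG$ a Lie algebra, and $\Lie$ is a functor \cite{AB25}. We say that $\g$ \emph{is the Lie algebra of} $G$ if there is a Lie algebra isomorphism $\Lie(G)\to\g$ which is a diffeomorphism.

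\begin{definition}
A \emph{$\g$-framing} of a diffeological group $G$ consists of a smooth homomorphism $\Ad\colon G\to\Aut\g$ and of $\g$-valued 1-forms $\theta_p$ on the domains of the plots $p$, with $\theta_{p\circ f}=f^*\theta_p$, subject to the following conditions.
\begin{enumerate}[(F1)]
\item[(F0)] One has $d\theta_p+\frac12[\theta_p,\theta_p]=0$ and $\theta_{pq}=\Ad(q)^{-1}\theta_p+\theta_q$.
\item[(F1)] For every plot $x\colon U\to\g$ and $u_0\in U$, there is a plot $P$ near $(u_0,0)\in U\times\R$ with $P(u,0)=e$ and $(\theta_P)_{(u,0)}(\partial_s)=x(u)$.
\item[(F2)] If $p$ is a plot near $0\in\R^n$ with $p(0)=e$ and $(\theta_p)_0=0$, there is a plot $P$ near $0\in\R^n\times\R^{n\times n}$ with $P(u,0)=e$ and $P(u,\sigma(u))=p(u)$ for small $u$.
\end{enumerate}
The \emph{velocity} of a curve $\gamma$ is $\delta\gamma:=\theta_\gamma(\partial_t)$.
\end{definition}

\begin{lemma}\label{induced}
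In a $\g$-framed group, $m(p):=(\Ad\circ p,\theta_p)$ is a pair for every plot $p$. The pairs which are locally of this form constitute an ample system.
\end{lemma}

\begin{proof}
Given $y\in\g$, choose by (F1) a curve $c$ with $\delta c(0)=y$. The plot $(s,u)\mapsto c(s)p(u)$ has the form $\Ad(p(u))^{-1}\delta c(s)\,ds+\theta_p$. Its Maurer-Cartan equation at $s=0$ is the second equation of \eqref{pair}. By (F0), $m(pq)=m(p)m(q)$, so we obtain a system. Condition (F1) gives (S1). If $\Ad(p(0))=\id$, then $m(p)=m(p(0)^{-1}p)$, so (F2) gives (S2).
\end{proof}

\begin{proposition}\label{framed}
A diffeological group $G$ is elastic with Lie algebra $\g$ if and only if it admits a $\g$-framing.
\end{proposition}

\begin{proof}
Suppose first that $G$ is framed. Consider the smooth map
\[
\Theta_k\colon L_kG\to G\times\g^k,\qquad [p;u,v_1,\dots,v_k]\mapsto(p(u),\theta_p(v_1),\dots,\theta_p(v_k)).
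\]
Composing with an affine map, we can represent any element as $[p;0,e_1,\dots,e_k]$, with $p$ defined near $0\in\R^k$. If $p$ and $q$ give the same image, then $r:=p^{-1}q$ satisfies the hypothesis of (F2). Let $P$ be the resulting plot. Then $p$ and $q$ are the composites of the plot $p(u)P(u,w)$ with $u\mapsto(u,0)$ and with $u\mapsto(u,\sigma(u))$. These two maps have the same 1-jet at $0$, so $\Theta_k$ is injective. Next, given a plot $(g,x_1,\dots,x_k)$ of $G\times\g^k$, choose $P_i$ for $x_i$ by (F1). The plot $g(u)P_1(u,s_1)\cdots P_k(u,s_k)$, with the vectors $\partial_{s_1},\dots,\partial_{s_k}$ at $(u,0)$, provides a local lift to $L_kG$. Hence $\Theta_k$ is a diffeomorphism. This proves (E1), and $T_kG\cong G\times\g^k$.

A convenient vector space is a framed abelian group with $\theta_p=dp$, by Taylor's formula. Products of framed groups are framed. Therefore $T^2G\cong T(G\times\g)\cong G\times\g^3$, and in these coordinates
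\begin{equation}\label{T2}
T^2p(u,v_0,v_1,v_{01})=\bigl(p(u),\theta_p(v_0),\theta_p(v_1),\partial_{v_1}\theta_p(v_0)+\theta_p(v_{01})\bigr).
\end{equation}
By the Maurer-Cartan equation, (E2) holds with
\[
\tau(g,a,b,c)=(g,b,a,c-[a,b]).
\]
Also $\lambda(g,a)=(g,0,0,a)$, which gives (E3). The map in (E4) sends $(g,(a_i),b,(c_i))$ to $((g,a_i,b,c_i))_i$, so it is injective. Each space in (E5) is diffeomorphic to a framed group $G\times\g^N$, so (E5) holds. The left-invariant vector fields are $v(g)=(g,a)$ and $w(g)=(g,b)$, and
\begin{equation}\label{bracket}
Tw\circ v-\tau\circ Tv\circ w=(g,b,a,0)-\tau(g,a,b,0)=(g,b,0,[a,b]).
\end{equation}
Thus $\Lie(G)\cong\g$.

Conversely, let $G$ be elastic with Lie algebra $\g$. Since $T$ preserves products, left translations identify $TG$ with $G\times\g$. Let $\theta_p$ be the $\g$-component of $Tp$, and let $\Ad$ be the derivative of conjugation. Differentiating $(u,u')\mapsto p(u)q(u')$ along the diagonal gives the product rule in (F0). A plot $x$ of $T_eG$ is locally of the form $u\mapsto Tp(f(u),v(u))$, so $P(u,s):=p(f(u)+sv(u))$ proves (F1).

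We have $T\g\cong\g\times\g$ by the first part of the proof, so \eqref{T2} remains valid. Equation \eqref{bracket} now holds by the definition of the bracket. Let $\gamma(s,t)$ be a plot, and let $g,a,b,c,c'$ be the values at the origin of $\gamma$, $\theta_\gamma(\partial_s)$, $\theta_\gamma(\partial_t)$, $\partial_t\theta_\gamma(\partial_s)$, $\partial_s\theta_\gamma(\partial_t)$. Choose a curve $h$ with $h(0)=e$ and $\delta h(0)=-c$. Applying (E2) and \eqref{T2} to $\gamma(s,t)h(st)$ gives $\tau(g,a,b,0)=(g,b,a,c'-c)$. By \eqref{bracket}, $c'-c+[a,b]=0$, which is the Maurer-Cartan equation.

It remains to prove (F2). Call a germ at $0\in\R^n$ \emph{good} if it equals $P(u,\sigma(u))$ for a plot $P$ with $P(u,0)=e$. The good germs form a group. If $f'=f+\sum u_iu_jf_{ij}$ and $q$ is a plot, then $(q\circ f)^{-1}(q\circ f')$ is good, with
\[
P(u,w)=q(f(u))^{-1}\,q\Bigl(f(u)+\sum w_{ij}f_{ij}(u)\Bigr).
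\]
Let $p$ be as in (F2). By (E1), a finite chain of relations \eqref{rel} joins $(p;0,e_1,\dots,e_n)$ to the same frame for the constant plot $e$. To each term $(q;u_0,v_1,\dots,v_n)$ of the chain attach the germ $u\mapsto q(u_0+\sum u_iv_i)$. Consecutive germs have the form $q\circ f$ and $q\circ f'$, where $f$ and $f'$ have the same 1-jet at $0$. So they differ by a good germ, and $p$ is good.
\end{proof}

\section{Elastic structures on path groups}\label{S3}

We now show that every ample system comes from an elastic group (Theorem~\ref{criterion}).

\subsection{The path group of a system}
Fix a system $\cS$ for $\g$. Let $\cP$ be the group of pairs $(A,\xi\,dt)\in\cS(\R)$ with $A(0)=\id$, and write $e$ for its unit. By Lemma~\ref{ext}, an element of $\cP$ is determined by the path $\xi$.

\begin{definition}
A map $q\colon U\to\cP$ is a \emph{strong plot} if there is a pair in $\cS(U\times\R)$, trivial along $U\times\{0\}$, whose restriction to each line $\{u\}\times\R$ is $q(u)$. This pair is unique by Lemma~\ref{ext}. Its restriction to $U\times\{1\}$ is the \emph{endpoint} $\eps(q)\in\cS(U)$. We call $q$ a \emph{null plot} if $\eps(q)=1$.
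\end{definition}

The strong plots make $\cP$ a diffeological group, and $\eps$ commutes with products and pull-backs. Pairs can be lifted as follows. If $B$ is a ball about $0$ and $M\in\cS(U\times B)$ is trivial along $U\times\{0\}$, then the pull-back of $M$ by $(u,w,t)\mapsto(u,\rho(t)w)$ defines a strong plot $Q$ with
\begin{equation}\label{lift}
Q(u,0)=e,\qquad\eps(Q)=M.
\end{equation}

\subsection{The tame diffeology}

\begin{definition}
A continuous map $\varphi\colon U\to V$ between domains is \emph{tame} if, for every smooth map $f\colon U'\to U$ from a nonempty domain, $\varphi\circ f$ is smooth on some nonempty open subset of $U'$.
\end{definition}

Smooth maps are tame, and a tame map is smooth on a dense open set. Shrinking $U'$ twice shows that composites and tuples of tame maps are tame. The map $\psi$ in \eqref{psi} is tame, because $\psi\circ f$ is smooth where $f$ avoids $\{u=0\}$, and is zero if $f$ takes all its values in that set.

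\begin{definition}
Let $G_\cS$ be the group $\cP$ with the following plots: the maps which are locally of the form
\begin{equation}\label{normal}
p=q\cdot(k\circ\varphi),\qquad q\text{ a strong plot},\quad k\text{ a null plot},\quad\varphi\text{ tame}.
\end{equation}
\end{definition}

\begin{lemma}\label{tame}
The group $G_\cS$ is a diffeological group. Setting $m(p):=\eps(q)$ in \eqref{normal} assigns to every plot a well-defined pair in $\cS$, compatibly with products and pull-backs.
\end{lemma}

\begin{proof}
The axioms of a diffeology are immediate. For two maps of the form \eqref{normal},
\[
p_1p_2=q_1q_2\cdot\bigl(k\circ(\id,\varphi_1,\varphi_2)\bigr),\qquad k(u,v_1,v_2):=q_2(u)^{-1}k_1(v_1)q_2(u)k_2(v_2),
\]
and $k$ is null. Likewise $p^{-1}=q^{-1}\cdot(k'\circ(\id,\varphi))$, with the null plot $k'(u,v):=q(u)k(v)^{-1}q(u)^{-1}$. On the dense open set where $\varphi$ is smooth, $p$ is a strong plot with endpoint $\eps(q)$. Hence two representations of $p$ give pairs that agree on a dense set, and so everywhere by continuity. The compatibilities follow from the formulas above.
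\end{proof}

\begin{theorem}\label{criterion}
A convenient Lie algebra $\g$ is the Lie algebra of an elastic group if and only if it has an ample system. If $\cS$ is ample, then $G_\cS$ is such a group. It is connected by smooth curves, and its D-topology is Hausdorff.
\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{framed} and Lemma~\ref{induced}. Let $\cS$ be ample. Define $\Ad(A,\xi\,dt):=A(1)$. Null plots take values in the kernel of $\Ad$, so we may write $m(p)=(\Ad\circ p,\theta_p)$. We check that this is a framing. Lemma~\ref{tame} gives (F0), and (S1) together with \eqref{lift} gives (F1).

Let $p$ be as in (F2). Apply (S2) to $m(p)$, and lift the resulting pair by \eqref{lift}. We get a strong plot $Q$ such that $Q(u,0)=e$ and such that the plot
\[
r(u):=Q(u,\sigma(u))^{-1}p(u)
\]
satisfies $r(0)=e$ and $m(r)=1$. Write $r=q\cdot(k\circ\varphi)$ near $0$. Then $\eps(q)=1$, so $r=k'\circ\varphi'$, where $k'(u,v):=q(u)k(v)$ is null and $\varphi':=(\id,\varphi)$ is tame. Since $\varphi'\circ\psi$ is tame,
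\[
P(u,w):=Q(u,w)\,r(\psi(u,w))
\]
is a plot near $0$. It satisfies $P(u,0)=e$ and $P(u,\sigma(u))=p(u)$. This proves (F2), and Proposition~\ref{framed} applies.

For $g=(A,\xi\,dt)\in\cP$, the pull-back of $g$ by $(s,t)\mapsto st$ defines a strong plot $\gamma_g\colon\R\to\cP$ with
\begin{equation}\label{gamma}
\gamma_g(0)=e,\qquad\gamma_g(1)=g,\qquad\delta\gamma_g=\xi.
\end{equation}
So $G_\cS$ is connected by smooth curves. Finally, the functions $g\mapsto\ell(\xi(t))$, for $t\in\R$ and continuous linear functionals $\ell$, separate points. They are continuous along all plots, since a plot is locally a strong plot composed with a continuous map. Hence the D-topology is Hausdorff.
\end{proof}

\section{Lie's third theorem}\label{S4}

In this section we find conditions under which the system $\cM$ of all pairs is ample. They lead to the main result, Theorem~\ref{LieIII}.

\subsection{Integrability of the adjoint representation}

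\begin{definition}
We call $\g$ \emph{ad-integrable} (cf.~\cite{Ne06}) if there is a smooth map $\g\to\Aut\g$, $x\mapsto e^{\ad x}$, with $e^{\ad0}=\id$ and $\partial_te^{t\ad x}=e^{t\ad x}\ad x$. We call $\g$ \emph{ad-regular} if for every smooth $\xi\colon U\times\R\to\g$ the problem
\[
\partial_tA=A\ad\xi,\qquad A(u,0)=\id,
\]
has a smooth solution $A\colon U\times\R\to\Aut\g$.
\end{definition}

Ad-regularity implies ad-integrability. Banach-Lie algebras are ad-regular by the theory of linear differential equations. So is the Poisson algebra of any compact Poisson manifold, where $A$ is the pull-back by a Hamiltonian flow.

Let $\g$ be ad-integrable. By \eqref{unique}, $t\mapsto e^{t\ad x}$ is a one-parameter group fixing $x$. For a plot $x\colon U\to\g$, regarded as independent of $t$, the restriction of $\langle x\rangle$ to $t=1$ is the pair
\begin{equation}\label{kappa}
E(x)=(e^{\ad x},x^*\kappa),\qquad\text{where}\quad\kappa_x:=\int_0^1e^{-r\ad x}\,dr.
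\end{equation}
This follows from the formula for $\beta_i$ in the proof of Lemma~\ref{ext}. Note that $\kappa_0=\id$.

In the next two lemmas, \emph{flat} means vanishing to infinite order.

\begin{lemma}\label{Borel}
Let $\g$ be an ad-integrable Fr\'echet-Lie algebra, and let $m=(A,\theta)$ be a pair near $0\in\R^n$ with $\theta_0=0$. There is a plot $\eta$ of $\g$, with vanishing 1-jet at $0$, such that the form of $mE(\eta)^{-1}$ is flat at $0$.
\end{lemma}

\begin{proof}
We construct polynomials $\eta_k$ such that $\theta-\eta_k^*\kappa=O(|u|^k)$, starting from $\eta_1=0$. Given $\eta_k$, put $\theta':=\eta_k^*\kappa$ and $\alpha:=\theta-\theta'$. The Maurer-Cartan equations give
\[
d\alpha=-\tfrac12\bigl([\theta,\alpha]+[\alpha,\theta']\bigr)=O(|u|^k).
\]
So the part of the Taylor series of $\alpha$ with coefficients of degree $k$ is closed. It therefore equals $d\zeta$ for a homogeneous polynomial $\zeta$ of degree $k+1$. Since $\kappa_0=\id$ and $\eta_k(0)=0$, we have
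\[
(\eta_k+\zeta)^*\kappa=\theta'+d\zeta+O(|u|^{k+1}),
\]
and we take $\eta_{k+1}:=\eta_k+\zeta$. By Borel's theorem for maps into a Fr\'echet space, there is a smooth $\eta$ whose Taylor series is $\lim\eta_k$. Then $\theta-\eta^*\kappa$ is flat at $0$. So is $e^{\ad\eta}(\theta-\eta^*\kappa)$, which is the form of $mE(\eta)^{-1}$.
\end{proof}

\begin{lemma}\label{flat}
Let $\g$ be a Fr\'echet-Lie algebra, and let $m=(A,\theta)$ be a pair on a ball $B$ about $0\in\R^n$, with $A(0)=\id$ and $\theta$ flat at $0$. Then $m$ satisfies the conclusion of {\rm(S2)} for the system $\cM$.
\end{lemma}

\begin{proof}
For a plot $y\colon V\to\g$, put $F(u,v):=A(u)^{\pm1}y(v)-y(v)$. This map vanishes along $u=0$, and by \eqref{pair} its derivatives in $u$ are flat there. Thus all derivatives of $F$ and of $\theta$ are $O(|u|^N)$ for every $N$, in every continuous seminorm and locally uniformly in $v$. The derivatives of $\psi$ of order $j$ are $O(|u|^{-3j})$, locally uniformly in $w$, and $|\psi(u,w)|\le|u|$. By the chain rule, all derivatives of $F(\psi(u,w),v)$ and of $\psi^*\theta$ on $\{u\ne0\}$ are $O(|u|^N)$ for every $N$. So both extend smoothly by zero.

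Consequently the pull-back of $m$ by $\psi$ extends from $\{u\ne0\}$ to a pair on $B\times\R^{n\times n}$. It is trivial along $w=0$ and restricts to $m$ along $w=\sigma(u)$. Indeed, these identities, like \eqref{pair}, hold for $u\ne0$ and extend by continuity.
\end{proof}

\begin{proposition}\label{Mample}
The system $\cM$ is ample if $\g$ is ad-regular, and also if $\g$ is an ad-integrable Fr\'echet-Lie algebra.
\end{proposition}

\begin{proof}
In both cases the pair $E(sx(u))$ proves (S1). Let $m=(A,\theta)$ be as in (S2), defined on a ball.

Suppose that $\g$ is ad-regular. The pull-back of $m$ by $(u,t)\mapsto\rho(t)u$ is $\langle\xi\rangle$, where $\xi(u,t)=\theta_{\rho(t)u}(\rho'(t)u)$. Since $\theta_0=0$, we can write $\xi=\sum u_iu_j\xi_{ij}(u,t)$. The pair $\langle\sum w_{ij}\xi_{ij}\rangle$ exists by Lemma~\ref{ext}. By the uniqueness in that lemma, its restriction to $t=1$ has the properties required in (S2).

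In the Fr\'echet case, take $\eta=\sum u_iu_j\eta_{ij}$ from Lemma~\ref{Borel}. Apply Lemma~\ref{flat} to $mE(\eta)^{-1}$, obtaining a pair $M'$. Then $M'E(\sum w_{ij}\eta_{ij}(u))$ has the required properties.
\end{proof}

\subsection{Integration to elastic groups}

\begin{definition}
Let $G$ be an elastic group with Lie algebra $\g$. A \emph{smooth exponential function} is a smooth map $\exp\colon\g\to G$ such that each curve $t\mapsto\exp(tx)$ is a one-parameter group with velocity $x$. An \emph{evolution} assigns to each smooth $\xi\colon\R\to\g$ a curve $\Evol(\xi)$ with velocity $\xi$ and initial value $e$, in such a way that $(u,t)\mapsto\Evol(\xi(u,\cdot))(t)$ is a plot for every smooth $\xi\colon U\times\R\to\g$.
\end{definition}

We write $G(\g):=G_\cM$.

\begin{theorem}\label{LieIII}
\begin{enumerate}[{\rm(i)}]
\item A Fr\'echet-Lie algebra $\g$ is the Lie algebra of an elastic group with a smooth exponential function if and only if $\g$ is ad-integrable.
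\item A convenient Lie algebra $\g$ is the Lie algebra of an elastic group with an evolution if and only if $\g$ is ad-regular.
\end{enumerate}
In both cases one can take the connected Hausdorff group $G(\g)$.
\end{theorem}

\begin{proof}
For necessity, apply Lemma~\ref{induced} to see that $\Ad\circ\exp$, respectively $\Ad\circ\Evol$, solves the required equation.

Conversely, $G(\g)$ is elastic with Lie algebra $\g$ by Proposition~\ref{Mample} and Theorem~\ref{criterion}. Put
\[
\exp x:=(e^{t\ad x},x\,dt)\in G(\g).
\]
This map sends plots to strong plots, by Lemma~\ref{ext}. Since $e^{t\ad x}x=x$, we have $\exp(sx)\exp(s'x)=\exp((s+s')x)$. By \eqref{kappa}, the velocity of $s\mapsto\exp(sx)$ is $\kappa_{sx}(x)=x$.

If $\g$ is ad-regular, put $\Evol(\xi):=\gamma_{\langle\xi\rangle}$ as in \eqref{gamma}. For a smooth family $\xi(u,t)$ this is the strong plot obtained by pulling back $\langle\xi\rangle$ along $(u,s,t)\mapsto(u,st)$. So $\Evol$ is an evolution.
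\end{proof}

\begin{corollary}\label{Banach}
Every real Banach-Lie algebra is the Lie algebra of a connected Hausdorff elastic group with an evolution and a smooth exponential function. Moreover, $\g\mapsto G(\g)$ is a functor on ad-regular Lie algebras and bounded homomorphisms, and $\Lie\circ G\cong\id$.
\end{corollary}

\begin{proof}
Only functoriality needs a proof. Let $\phi\colon\g\to\h$ be a bounded homomorphism of ad-regular Lie algebras, and write $\langle\xi\rangle=(A,\theta)$ and $\langle\phi\xi\rangle=(A',\theta')$. By \eqref{unique}, $\phi A^{-1}=A'^{-1}\phi$ and $\theta'=\phi\theta$. Hence $G(\phi)\colon\langle\xi\rangle\mapsto\langle\phi\xi\rangle$ is a homomorphism which preserves strong plots and applies $\phi$ to the forms of their endpoints. The image of a null plot has an endpoint with zero form, so it is locally a constant times a null plot. Thus $G(\phi)$ preserves the plots \eqref{normal}, and its derivative is $\phi$.
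\end{proof}

The criterion also covers the Mackey-complete locally exponential Lie algebras treated in \cite{Wo11}, since these come from local Lie groups by definition.

\begin{corollary}
The Lie algebra $\g$ of a local Lie group $N$ modeled on a convenient space is the Lie algebra of an elastic group.
\end{corollary}

\begin{proof}
The adjoint representation and the Maurer-Cartan form of $N$ attach a pair $m_N(f)$ to every plot $f$ of $N$, compatibly with products and inverses where these are defined. Let $\Gamma\subseteq\Aut\g$ be the group generated by $\Ad(N)$. Let $\cS$ consist of the pairs which, near each point $u_0$, equal $(A_0,0)m_N(f)$ for some $A_0\in\Gamma$ and some $f$ with $f(u_0)=e$. Conjugation by an element of $N$ is defined near $e$, so $\cS$ is a system. It contains every $m_N(f)$, as one sees by writing $f=f(u_0)(f(u_0)^{-1}f)$ near $u_0$.

Identify a neighborhood of $e$ with a neighborhood of $0\in\g$ by a chart with derivative $\id$. Then $m_N(sx(u))$ proves (S1). A pair as in (S2) equals $m_N(\sum u_iu_jf_{ij}(u))$ near $0$, and $m_N(\sum w_{ij}f_{ij}(u))$ proves (S2). Theorem~\ref{criterion} now applies.
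\end{proof}

\begin{remark}
The groups $G_\cS$ contain nonconstant curves of velocity zero. Theorems \ref{regular} and \ref{threshold} show that for some Banach-Lie algebras this is unavoidable in a group with an evolution. We have not determined whether ``Fr\'echet'' can be replaced by ``convenient'' in Theorem~\ref{LieIII}(i), or whether (S1) alone suffices in Theorem~\ref{criterion}.
\end{remark}

\section{Regular groups and Q-groups}\label{S5}

Here we determine when curves of velocity zero can be eliminated (Theorem~\ref{regular}). We then show that, in the Banach case, the resulting groups are exactly the Q-groups. Throughout this section $\g$ is ad-regular and $\cP$ is the path group of $\cM$.

\subsection{The period group}
Let $K$ be the set of elements $k(1)$, where $k\colon\R\to\cP$ is a null plot with $k(0)=e$. It is a normal subgroup contained in $\ker\Ad$. If $q$ is a strong plot on a connected domain and the form of $\eps(q)$ vanishes, then $q(u_0)^{-1}q$ is null. Hence such a plot takes its values in a single coset of $K$.

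\begin{definition}
The \emph{period group} $\Pi(\g)$ is the group of central elements $z\in\g$ with $\exp z\in K$. As in \cite[Def.~5.1]{BP23}, it is \emph{pseudo-discrete} if every smooth curve from an open interval into $\g$ with values in $\Pi(\g)$ is constant.
\end{definition}

By \eqref{unique}, a central element $z$ lies in $\Pi(\g)$ if and only if there is a form $a\,dt+b\,ds$ on $\R^2$ satisfying the Maurer-Cartan equation and
\begin{equation}\label{period}
a(0,t)=0,\qquad a(1,t)=z,\qquad b(s,0)=b(s,1)=0.
\end{equation}
This is the description of monodromy used in \cite{CF03}. It needs no splitting of the center, and it is the only description of periods that we use.

\begin{definition}
An elastic group with a convenient Lie algebra is \emph{regular} if it has an evolution and every curve of velocity zero in it is constant.
\end{definition}

By (F0), a curve in a regular group $H$ is determined by its velocity and one of its values. If $H$ has Lie algebra $\g$, define
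\[
\ev\colon\cP\to H,\qquad\ev\langle\xi\rangle:=\Evol(\xi)(1).
\]
For a smooth family $\xi$, the plot $(u,t)\mapsto\Evol(\xi(u,\cdot))(t)$ induces the pair $\langle\xi\rangle$, by Lemmas \ref{induced} and \ref{ext}. Hence
\begin{equation}\label{evol}
m(\ev\circ q)=\eps(q)\qquad\text{for every strong plot }q.
\end{equation}
In particular $\ev$ is locally constant on null plots, and $\ev(K)=\{e\}$.

\begin{theorem}\label{regular}
An ad-regular Lie algebra $\g$ is the Lie algebra of a regular elastic group if and only if $\Pi(\g)$ is pseudo-discrete. In that case $G(\g)/K$ is such a group.
\end{theorem}

\begin{proof}
For a smooth central curve $z$, \eqref{kappa} gives $\eps(\exp\circ z)=(\id,z'\,ds)$. Suppose that a regular group exists and that $z$ takes values in $\Pi(\g)$. Then $\ev\circ\exp\circ z=e$, so $z'=0$ by \eqref{evol}.

Conversely, let $\Pi(\g)$ be pseudo-discrete. We claim that every strong plot $r$ with values in $K$ is null. It suffices to consider a plot on an interval containing $0$. Then $\eps(r)=(\id,b\,ds)$, and $b$ is central by \eqref{pair}. Put $z(s):=\int_0^sb$. The plot $r\cdot(\exp\circ z)^{-1}$ is null, so it stays in the coset $r(0)K=K$. Therefore $z(s)\in\Pi(\g)$ for all $s$. It follows that $b=z'=0$, as claimed.

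Give $G(\g)/K$ the quotient diffeology. Its plots lift locally to strong plots, because the factor $k\circ\varphi$ in \eqref{normal} is locally constant modulo $K$. By the claim, two such lifts have the same endpoint. Thus $\Ad$ and the forms $\theta_p$ descend to the quotient. So do (F0), (F1), (F2) and the evolution; for (F2), translate a lift by an element of $K$ to make it start at $e$. Hence the quotient is elastic with Lie algebra $\g$. A curve of velocity zero lifts locally to a strong plot whose endpoint has zero form, so it is constant.
\end{proof}

Lie's second theorem holds for $G(\g)$ whether or not $\Pi(\g)$ is pseudo-discrete.

\begin{proposition}
Let $H$ be a regular elastic group with Lie algebra $\h$. Every bounded homomorphism $\phi\colon\g\to\h$ is the derivative of a unique smooth homomorphism $G(\g)\to H$.
\end{proposition}

\begin{proof}
The algebra $\h$ is ad-regular by Theorem~\ref{LieIII}. By (F0), the velocity of $\Evol(\xi)\Evol(\eta)$ is the path of $\langle\xi\rangle\langle\eta\rangle$, so $\ev\colon G(\h)\to H$ is a homomorphism. By \eqref{evol} and \eqref{normal}, it is smooth with derivative $\id$. Thus $\ev\circ G(\phi)$ has derivative $\phi$. Two homomorphisms with derivative $\phi$ send any curve starting at $e$ to curves with the same velocity. They therefore agree, since $G(\g)$ is connected by smooth curves.
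\end{proof}

\subsection{Q-groups}
A \emph{Q-atlas} on a set $H$ is a surjection $\pi\colon M\to H$ from a Banach manifold with the following two properties \cite[Ex.~2.8]{BP23}.
\begin{enumerate}[(Q1)]
\item If $\pi(x)=\pi(y)$, there is a local diffeomorphism $h$ of $M$ with $h(x)=y$ and $\pi\circ h=\pi$.
\item If $f,f'$ are smooth maps from a Banach manifold into $M$ with $\pi\circ f=\pi\circ f'$, then the set where $f=f'$ is open.
\end{enumerate}
Smooth maps are those which have smooth local lifts. Two lifts of a map into $H$ differ locally by a map $h$ as in (Q1), so tangent maps are well defined. A \emph{Q-group} is a group with a Q-atlas for which $(g,g')\mapsto gg'^{-1}$ is smooth. Its Lie algebra is $T_eH$, with the bracket of the lifts to $M$ of left-invariant vector fields \cite[Def.~4.4]{BP23}. Every Q-group is an H-group.

For a Banach-Lie algebra $\g$, the form $\kappa$ in \eqref{kappa} is a smooth solution of the Maurer-Cartan equation on $\g$. Fix an open ball $W$ about $0$, of radius $R$, on which $\kappa_x$ is invertible and $\|\kappa_x^{-1}\|\le2$.

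\begin{proposition}\label{Qreg}
Let $\g$ be a Banach-Lie algebra. A Q-group with Lie algebra $\g$ is a regular elastic group with Lie algebra $\g$. Conversely, every regular elastic group with Lie algebra $\g$ arises in this way.
\end{proposition}

\begin{proof}
Let $H$ be a Q-group, whose plots are the smooth maps from domains. Left translations give a smooth $\g$-valued 1-form $\omega$ on $M$ which is an isomorphism on each tangent space. The vector fields $\omega^{-1}x$ are the lifts of the left-invariant ones. So $[\omega^{-1}x,\omega^{-1}y]=\omega^{-1}[x,y]$, which is the Maurer-Cartan equation for $\omega$. Put $\theta_{\pi\circ f}:=f^*\omega$, and let $\Ad$ be the derivative of conjugation. The chain rule gives the product rule in (F0). Conditions (F1) and (F2) hold in a chart of $M$ at a point $x_0\in\pi^{-1}(e)$, by means of straight lines and of Taylor's formula respectively.

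Curves of velocity zero have constant local lifts, so they are constant. The problem $\partial_tf=\omega_f^{-1}\xi(u,t)$, $f(u,t_0)=x_0$, has a smooth solution for $|t-t_0|$ small, locally uniformly in $(u,t_0)$. Left translates of the maps $\pi\circ f$ patch together to give an evolution.

Conversely, let $H$ be a regular elastic group with Lie algebra $\g$. Let $M:=H\times W$, with $H$ taken discrete, and put
\[
\pi(g,x):=g\,\ev(\exp x).
\]
By \eqref{evol} and \eqref{kappa}, $\theta_{\pi\circ f}=f^*\kappa$ for every plot $f$ of $M$. We claim:
\begin{quote}
If $O$ is open in a Banach space, $F\colon O\to H$ is smooth, and $F(o)=\pi(g,x)$, then $F$ has a unique germ of smooth lift sending $o$ to $(g,x)$.
\end{quote}
Let $\alpha_y(v)$ be the velocity at $s=0$ of $s\mapsto F(y+sv)$. It is smooth along plots in $(y,v)$, hence smooth \cite[Th.~12.8]{KM97}. Restricting to finite-dimensional affine subspaces shows that $\alpha$ is a 1-form satisfying the Maurer-Cartan equation. By the Frobenius theorem \cite[Ch.~VI]{La99}, the equation $df=\kappa_f^{-1}\alpha$ has a unique germ of solution $f\colon O\to W$ with $f(o)=x$. The maps $F$ and $\pi(g,f(\cdot))$ have the same velocity along each short segment from $o$, so they agree near $o$. Any lift satisfies the same equation, and the claim follows.

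The uniqueness in the claim gives (Q2). Applied to $F=\pi$, the claim gives germs from any point of $M$ to any other point of the same fiber. They are invertible by uniqueness, which gives (Q1). Applied to $(y,y')\mapsto\pi(y)\pi(y')^{-1}$ and to plots, it shows that $H$ is a Q-group with the original diffeology. The form $\kappa$ on $M$ is preserved by the lifts of left translations and equals $\id$ at $(e,0)$. So it is the form $\omega$ above, and the Q-group has Lie algebra $\g$.
\end{proof}

\begin{theorem}\label{Qgroup}
A real Banach-Lie algebra $\g$ is the Lie algebra of a Q-group if and only if $\Pi(\g)$ is pseudo-discrete.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{regular} and Proposition~\ref{Qreg}.
\end{proof}

\section{Examples of Lie algebras which are not integrable}\label{S6}

In this section we find the least density character of a Banach-Lie algebra that has no Q-group (Theorem~\ref{threshold}). We also give a Fr\'echet-Lie algebra that has no elastic group. The first result extends the known countability of period groups in the separable case \cite[Prop.~VI.1.9]{Ne06}.

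\begin{proposition}\label{card}
If a Banach-Lie algebra $\g$ has a dense subset of cardinality at most $\mathfrak d$, where $\mathfrak d$ is infinite, then $\operatorname{card}\Pi(\g)\le\mathfrak d$.
\end{proposition}

\begin{proof}
Let $X$ be the group of null plots $k\colon\R\to\cP$ with $k(0)=e$ and $k(1)=\exp z(k)$ for some central element $z(k)$. Then $z\colon X\to\Pi(\g)$ is a surjective homomorphism. Each $k$ is given by a pair $(A_k,\theta_k)$ on $\R^2$, where $\theta_k=a\,dt+b\,ds$ satisfies \eqref{period}. Let $\|\theta_k\|$ be the supremum of $\|a\|$ and $\|b\|$ on $\Sigma:=[-1,2]^2$.

We first show that $z(k)=0$ if $\|\theta_k\|<R/8$. The solution of $\partial_tf=\kappa_f^{-1}a$, $f(s,0)=0$, satisfies $\|f\|\le R/2$ and so exists on all of $\Sigma$. The forms $f^*\kappa$ and $\theta_k$ satisfy the Maurer-Cartan equation and have the same $dt$-component, and their $ds$-components vanish at $t=0$. They coincide by \eqref{unique}. Now \eqref{period} gives $f(0,t)=0$ and $\partial_sf(s,1)=0$. It also gives $f(1,t)=tz(k)$, since $\kappa=\id$ on the center. Therefore $z(k)=f(1,1)=f(0,1)=0$.

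The form of $k'k^{-1}$ is $A_k(\theta_{k'}-\theta_k)$, and $A_k$ is bounded on $\Sigma$. Thus $z$ is locally constant for the pseudometric $\|\theta_{k'}-\theta_k\|$. This pseudometric is induced from $C(\Sigma,\g^2)$, which has density character at most $\mathfrak d$. Hence $X$ has a dense subset of cardinality at most $\mathfrak d$, and $z$ takes at most $\mathfrak d$ values.
\end{proof}

The next example glues a continuum of copies of the algebra used in \cite{DL66} along their centers.

\begin{example}\label{line}
Let $\mathcal H$ be a separable infinite-dimensional complex Hilbert space, let $\mathfrak u$ be the Lie algebra of its unitary group $\mathrm U(\mathcal H)$, and put $z_0:=2\pi i\,\id_{\mathcal H}$. The group $\mathrm U(\mathcal H)$ is simply connected \cite{Ku65}, so the loop $t\mapsto e^{2\pi it}\id_{\mathcal H}$ is smoothly null-homotopic. Hence there is a smooth map $F\colon\R^2\to\mathrm U(\mathcal H)$, 1-periodic in $t$, with $F(0,t)=F(s,0)=\id_{\mathcal H}$ and $F(1,t)=e^{2\pi it}\id_{\mathcal H}$. The form $F^{-1}dF$ satisfies \eqref{period} with $z=z_0$.

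Let $\widehat\g$ be the $\ell^1$-sum of copies of $\mathfrak u$ indexed by $\nu\in[1,2]$, with the componentwise bracket. Define
\[
\mathfrak n:=\Bigl\{(c_\nu z_0)_\nu\Bigm| c_\nu\in\R,\ \sum|c_\nu|<\infty,\ \sum\nu c_\nu=0\Bigr\},\qquad\g:=\widehat\g/\mathfrak n.
\]
Since $\mathfrak n$ is closed and central, $\g$ is a Banach-Lie algebra. Let $\iota_\nu\colon\mathfrak u\to\g$ be induced by the $\nu$-th summand. Then $z:=\iota_1(z_0)$ is central and nonzero, and $\iota_\nu(z_0)=\nu z$. The form $\iota_\nu\circ F^{-1}dF$ shows that $\nu z\in\Pi(\g)$ for every $\nu\in[1,2]$. Thus $\Pi(\g)$ contains the whole line $\R z$.
\end{example}

\begin{theorem}\label{threshold}
Every real Banach-Lie algebra of density character less than $2^{\aleph_0}$ is the Lie algebra of a Q-group. There is a real Banach-Lie algebra of density character $2^{\aleph_0}$ which is not the Lie algebra of any Q-group, nor of any regular elastic group.
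\end{theorem}

\begin{proof}
The image of a nonconstant smooth curve has cardinality $2^{\aleph_0}$. So the first assertion follows from Proposition~\ref{card} and Theorem~\ref{Qgroup}. The algebra in Example~\ref{line} has neither kind of group, by Theorems \ref{regular} and \ref{Qgroup}. It has cardinality $2^{\aleph_0}$, since $\mathfrak u$ does and elements of $\widehat\g$ have countable support. By the first assertion its density character is exactly $2^{\aleph_0}$.
\end{proof}

\begin{remark}
Theorem~\ref{threshold} does not depend on the continuum hypothesis. Under that hypothesis its first assertion reduces to the separable case of \cite{Pl80} and \cite{BP23}. The nonseparable algebras in \cite[Ex.~4.9]{BP23} are not counterexamples. They are quotients of $\mathfrak u\times\mathfrak u$ by a central line, and the corresponding one-parameter subgroup of $\mathrm U(\mathcal H)^2$ is separable. So they have Q-groups by \cite[Lemma~3.19, Cor.~4.6]{BP23}.
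\end{remark}

Finally, a standard example of a linear equation without solutions shows that some condition on the adjoint representation is needed for any elastic integration.

\begin{example}
Let $\g=C^\infty((0,1))\rtimes\R\partial$, where the first factor is abelian and $[\partial,f]=f'$. This Fr\'echet-Lie algebra is not the Lie algebra of any elastic group. Otherwise (S1) would give a pair $(A,\xi\,dt)$ near $0\in\R$ with $A(0)=\id$ and $\xi(0)=\partial$. Let $a(t)$ be the $\partial$-component of $\xi(t)$, put $c(t):=\int_0^ta$, and let $f(x):=1/x$. By \eqref{pair}, $Y(t):=A(t)^{-1}f$ stays in $C^\infty((0,1))$ and satisfies $\partial_tY=-a(t)\partial_xY$. For small $t>0$ we obtain $0<c(t)<1/2$ and
\[
Y(t)(x+c(t))=1/x\qquad(0<x<1/2).
\]
So $Y(t)$ is unbounded near the interior point $c(t)$, which is a contradiction.
\end{example}

\end{document}
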